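\documentclass[12pt,twoside]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\conv{{\rm conv}}

\begin{document}

\title{\bf Convex Integer Optimization\\ by Short Linear Counterparts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary proof of the edge complexity theorem of Onn and Rozenblit.
For fixed $d$, a finite set $S\subset\Z^n$ of edge complexity $e(S)$, and an integer
$d\times n$ matrix $W$, the theorem bounds the number of vertices of $\conv(WS)$ by
$O(q^{d(d-1)})$, where $q=e(S)\|W\|_\infty$. It also reduces the maximization of
$f(Wx)$ over $S$, with $f$ convex, to linear optimization over $S$.

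We show by the pigeonhole principle that each vertex is the unique maximizer of an
integer linear function with coefficients of size $O(q^{d-1})$. Counting these
functions gives the bound, and trying all of them is the algorithm. Zonotopes and
hyperplane arrangements, together with the theorems needed to count and construct
their faces, disappear from the proof.
\end{abstract}

\section{Introduction}

This article is about maximizing a convex function of a few linear criteria.
The data are a nonempty finite set $S\subset\Z^n$, a matrix $W\in\Z^{d\times n}$,
and a convex function $f:\R^d\rightarrow\R$. The two tasks are to solve
\begin{equation}\label{problem}
\max\,\{f(Wx)\ :\ x\in S\}
\end{equation}
and to list the vertices of the polytope
\begin{equation}\label{projection}
\conv(WS)\ =\ \conv\{Wx\,:\,x\in S\}\ \subset\ \R^d\ .
\end{equation}
Access to $S$ is through a {\em linear-optimization oracle}, which for $w\in\Z^n$
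returns a point of $S$ maximizing $wx$. Each such query is a {\em linear counterpart}
of (\ref{problem}). Access to $f$ is through a {\em comparison oracle}, which decides
whether $f(y)<f(z)$.

Onn and Rothblum \cite{OR} reduced such problems to linear counterparts when the
edge-directions of $\conv(S)$ are supplied, see also \cite[Chapter 2]{Onn}.
Onn and Rozenblit \cite{MO} showed that a bound on the length of these directions
is enough. Their {\em edge complexity} $e(S)$ is the least integer $e\geq 0$ such that
each edge of $\conv(S)$ has a direction $g\in\Z^n\setminus\{0\}$ with $\|g\|_1\leq e$.
Write $\|W\|_\infty$ for the largest absolute value of an entry of $W$.
Their main result, which underlies their applications to matroids, flows and
multi-index transportation, is the following.

\vskip.2cm\noindent{\bf Theorem \ref{main}\ }
{\em Let $d$ be fixed. For every nonempty finite $S\subset\Z^n$ and every
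$W\in\Z^{d\times n}$, the number of vertices of $\conv(WS)$ is
$O\left((e(S)\|W\|_\infty)^{d(d-1)}\right)$. Given $W$, a linear-optimization oracle
for $S$, and an integer $e\geq e(S)$, one can in polynomial time list these vertices
and solve (\ref{problem}) for any convex $f$ given by a comparison oracle.}

\vskip.2cm
The proof in \cite{MO} passes to the zonotope generated by $\{-q,\dots,q\}^d$, where
$q=e\|W\|_\infty$. It then quotes three results, for which see \cite{GS,Onn}:
\begin{itemize}
\item the normal fan of a polytope is refined by that of the zonotope of its
edge-directions;
\item a zonotope with $m$ generators in $\R^d$ has $O(m^{d-1})$ vertices, which is
the bound on the number of regions of a central hyperplane arrangement;
\item these vertices, each with an interior point of its normal cone, can be
constructed in polynomial time.
\end{itemize}
The later edge-direction arguments that we know of, such as \cite{DMO,SM}, also go
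through zonotopes or arrangements. Output-sensitive methods, see
\cite[Section 5.2]{BEMM}, offer another approach to enumeration but do not bound
the number of vertices.

Our proof uses none of the three results. In their place stands one pigeonhole
argument, which shows that each vertex of $\conv(WS)$ is the unique maximizer of
some member of the box
\begin{equation}\label{box}
H\ :=\ \left\{h\in\Z^d\ :\ \|h\|_\infty<2(2dq)^{d-1}\right\}\ .
\end{equation}
The box has $O(q^{d(d-1)})$ points and is listed by $d$ nested loops, so both halves of
the theorem follow at once. The only geometric input is that a polytope lies in the
cone spanned by the edges at any of its vertices, and we prove this too.

Short linear functions have a long history, and we claim no novelty for their
existence. Bounds on the weights of threshold functions are classical \cite{Mur}.
Frank and Tardos \cite{FT} introduced simultaneous Diophantine approximation as a
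means of shortening an objective while keeping its signs on short vectors.
Lemma \ref{short} below is, up to the constant, a theorem of Eisenbrand,
Hunkenschr\"oder, Klein, Kouteck\'y, Levin and Onn \cite{EHKKLO}, who prove it using
generators of polyhedral cones and Graver basis bounds. Proofs of such bounds by
Cramer's rule are in \cite{JKW,Lev}. We prove it by applying Dirichlet's pigeonhole
argument once, to a minimal counterexample. For related recent work on shortening and
rounding weight vectors see \cite{Del,Has}. What we have not found in the literature
is the observation that short objectives alone give the edge complexity theorem,
with both its exact exponent and its algorithm.

\vskip.2cm
Section 2 contains the whole proof, followed by the algorithm. Section 3, which the
proof does not need, shows that discarding redundant members of $H$ leaves exactly
as many counterparts as in \cite{MO}, for instance $8$ for matroids with two binary
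criteria. Section 4 poses an open problem.

\vskip.2cm
We end with conventions. As in \cite{MO}, the numbers $e$ and $\|W\|_\infty$ count in
unary. Thus {\em polynomial time} means that the number of steps, oracle queries
included, is polynomial in $n$, $e$, $\|W\|_\infty$, and the binary length of the
points that the oracle returns. Constants in $O(\cdot)$ depend only on $d\geq 1$.
If $e(S)\|W\|_\infty=0$ then $WS$ is a single point, and the vertex bound is read
as $O(1)$.

\section{Edge complexity and short linear functions}

A vector $h$ {\em exposes} a point $v$ of a polytope $P$ if $v$ is the only maximizer
of $hy$ over $y\in P$. If $P=\conv(Y)$ with $Y$ finite, this says that $v\in Y$ and
$hv>hy$ for all other $y\in Y$. The vertices of $P$ are its exposed points, and $P$
is their convex hull. The vectors exposing a given vertex form a nonempty open cone,
which therefore contains an integer vector. If $[x,x']$ is an edge, we call any
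positive multiple of $x'-x$ a direction of that edge {\em leaving} $x$.

We use two lemmas. The first is a textbook fact, see \cite[Lemma 3.6]{Zie}, and we
recall its usual proof by the vertex figure.

\begin{lemma}\label{edges}
Let $x$ be a vertex of $\conv(S)$. For each $s\in S$, the vector $s-x$ is a
nonnegative combination of directions of edges leaving $x$.
\end{lemma}

\begin{proof}
Translate so that $x=0$, and assume $S\neq\{0\}$. Choose $a$ with $as>0$ for all
nonzero $s\in S$, and let $T:=\{s/(as):s\in S,\ s\neq 0\}$. Each $s\in S$ is a
nonnegative combination of vertices of $\conv(T)$. Let $t$ be such a vertex, exposed
by $b$. Then $bs-(bt)(as)\leq 0$ for all $s\in S$, with equality exactly when $s$ is
a nonnegative multiple of $t$. Since $t\in T$, some such $s$ is nonzero. So the face
of $\conv(S)$ maximizing $b-(bt)a$ is an edge leaving $0$ in direction $t$.
\end{proof}

For a positive integer $q$, let $E:=\{-q,\dots,q\}^d$ and let $H$ be the box
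(\ref{box}). Call $c,h\in\Z^d$ {\em equivalent} if $cz$ and $hz$ have the same sign
(positive, negative or zero) for every $z\in E$. The idea of the second lemma is that
a long vector can be shrunk, by a factor of at most two, so that it lands very near
a lattice point.

\begin{lemma}\label{short}
Every $c\in\Z^d$ is equivalent to some $h\in H$.
\end{lemma}

\begin{proof}
Let $N:=2dq$. Choose $h$ equivalent to $c$ with $m:=\|h\|_\infty$ minimal, and suppose
that $m\geq 2N^{d-1}$. For $k=0,1,\dots,N^{d-1}$ write
$$\frac{k}{m}\,h\ =\ a_k+r_k\,,\qquad a_k\in\Z^d\,,\quad r_k\in[0,1)^d\ .$$
All $r_k$ vanish in a coordinate $i$ with $|h_i|=m$. In each of the other $d-1$
coordinates, cut $[0,1)$ into $N$ equal half-open intervals. This makes $N^{d-1}$ cells
for $N^{d-1}+1$ indices, so $\|r_l-r_k\|_\infty<1/N$ for some $k<l$.
Consider the integer vector
$$h'\ :=\ h-a_l+a_k\ =\ \lambda h+(r_l-r_k)\,,\qquad
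\mbox{where}\quad \lambda\ :=\ 1-\frac{l-k}{m}\ \geq\ \frac12\ .$$
For $z\in E$ we have $|h'z-\lambda hz|<dq/N=\frac12$. Hence $hz\geq 1$ gives $h'z>0$,
and $hz\leq -1$ gives $h'z<0$, while $hz=0$ forces the integer $h'z$ to be $0$.
So $h'$ is equivalent to $h$. But $\|h'\|_\infty<\lambda m+1\leq m$,
contradicting the choice of $h$.
\end{proof}

The theorem of \cite{MO} now follows.

\begin{theorem}\label{main}
Let $d$ be fixed. For every nonempty finite $S\subset\Z^n$ and every
$W\in\Z^{d\times n}$, the number of vertices of $\conv(WS)$ is
$O\left((e(S)\|W\|_\infty)^{d(d-1)}\right)$. Given $W$, a linear-optimization oracle
for $S$, and an integer $e\geq e(S)$, one can in polynomial time list these vertices
and solve (\ref{problem}) for any convex $f$ given by a comparison oracle.
\end{theorem}

\begin{proof}
Let $e\geq e(S)$, $q:=\max\{1,e\|W\|_\infty\}$ and $P:=\conv(WS)$.
As $\|Wg\|_\infty\leq\|W\|_\infty\|g\|_1$,
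\begin{equation}\label{hypothesis}
\mbox{each edge of $\conv(S)$ has a direction $g$ with $Wg\in E$.}
\end{equation}

We claim that {\em if $c\in\Z^d$ exposes a vertex $v$ of $P$, then so does every $h$
equivalent to $c$.} Since $P$ is the convex hull of the images of the vertices of
$\conv(S)$, one of these vertices, $x$, has $Wx=v$. For each edge at $x$ choose a
direction $g_i$ leaving $x$ with $z_i:=Wg_i\in E$. For small $\varepsilon>0$ the point
$v+\varepsilon z_i$ lies in $P$. So whenever $z_i\neq 0$ we have $cz_i<0$, and therefore
$hz_i<0$. By Lemma \ref{edges}, each $y\in WS$ can be written as $y=v+\sum_i\mu_iz_i$
with all $\mu_i\geq 0$. If $y\neq v$ then some $\mu_iz_i$ is nonzero, and so $hy<hv$.
This proves the claim.

By the claim and Lemma \ref{short}, every vertex of $P$ is exposed by a member of $H$.
A vector exposes at most one vertex, so the number of vertices is at most
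$$|H|\ <\ 4^d(2dq)^{d(d-1)}\ .$$
Taking $e=e(S)$ gives the first assertion.

For the algorithm, query the oracle of $S$ on $hW$ for each $h\in H$. Let $x_h$ be the
answer, so that $y_h:=Wx_h$ maximizes $h$ over $P$, and let $Y:=\{y_h:h\in H\}$.
If $h$ exposes $v$ then $y_h=v$. Thus $Y$ contains every vertex, and $P=\conv(Y)$.
Consequently the vertex set of $P$ is
\begin{equation}\label{vertices}
V\ :=\ \left\{y_h\ :\ h\in H\,,\ \ hy_h>hy\ \mbox{ for all }
y\in Y\setminus\{y_h\}\right\}\ ,
\end{equation}
since this is the set of points exposed by members of $H$. By convexity, the maximum
of $f$ over $P=\conv(Y)$ is attained in $Y$. So any $x_h$ with $f(y_h)$ largest
solves (\ref{problem}).

This takes $|H|$ linear counterparts, $|H|-1$ comparisons of values of $f$, and
$O(n|H|+|H|^2)$ arithmetic operations on integers of polynomial binary length.
\end{proof}

The algorithm is summarized below.

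\vskip.4cm
\noindent
\begin{tabular}{p{0.95\textwidth}}
\hline
\\
{\bf Short Counterparts Algorithm (of Theorem \ref{main})}\\
\\
{\bf Input:} The matrix $W$, the oracles of $S$ and $f$, and an integer $e\geq e(S)$.\\
\\
1. {\bf Counterparts:} Put $q:=\max\{1,e\|W\|_\infty\}$. For each $h\in\Z^d$ with
$\|h\|_\infty<2(2dq)^{d-1}$, get $x_h\in S$ maximizing $hWx$ and put $y_h:=Wx_h$.\\
\\
2. {\bf Vertices:} Form the set $V$ in (\ref{vertices}).\\
\\
3. {\bf Comparison:} Let $x^*$ be a point $x_h$ with $f(y_h)$ largest.\\
\\
{\bf Output:} The vertex set $V$ of (\ref{projection}) and the solution $x^*$
of (\ref{problem}).\\
\\
\hline
\end{tabular}

\section{Fewer linear counterparts}

Equivalent members of $H$ expose the same vertex, so most queries can be skipped.
Call $h\in\Z^d$ {\em generic} if $hz\neq 0$ for all nonzero $z\in E$, and let
$\rho(d,q)$ be the number of equivalence classes of generic vectors.

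\begin{proposition}\label{fewer}
Let $d$ be fixed, and let a positive integer $q$ satisfying (\ref{hypothesis}) be given
in unary. Then $\conv(WS)$ has at most $\rho(d,q)$ vertices, and both tasks of
Theorem \ref{main} can be done in polynomial time with $\rho(d,q)$ linear counterparts.
\end{proposition}

\begin{proof}
Compute the signs on $E$ of each generic $h\in H$, and keep one vector for each sign
pattern. By Lemma \ref{short}, the resulting set $H^*$ has exactly one member in each
generic class. The open cone of vectors exposing a given vertex is not covered by
finitely many hyperplanes, so it contains a generic integer vector. By the claim in
the proof of Theorem \ref{main}, which uses only (\ref{hypothesis}), the vertex is
exposed by a member of $H^*$. The rest of that proof applies with $H^*$ in place of $H$.
\end{proof}

The generic classes correspond to the regions cut out by the hyperplanes orthogonal to
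the nonzero vectors of $E$, and hence to the vertices of the zonotope generated by $E$.
So $\rho(d,q)$ is also the number of counterparts used in \cite{MO}.

\begin{example}
Let $S$ consist of the indicators of the bases of a matroid, and let
$W\in\{0,1\}^{2\times n}$. It is classical that each edge of $\conv(S)$ is parallel to
a difference of two unit vectors, so (\ref{hypothesis}) holds with $q=1$.
The lines $h_1=0$, $h_2=0$ and $h_1=\pm h_2$ leave $8$ generic classes, represented by
$(\pm1,\pm2)$ and $(\pm2,\pm1)$. These are the eight counterparts of
\cite[Section 4]{MO}.
\end{example}

\section{Open problems}

For fixed $d$, the size of $H$ is optimal up to a constant factor. Indeed, by
\cite{DMO} some matroid has a projection with $\rho(d,q)$ vertices under a
$\{0,\dots,q\}$-valued matrix, and by \cite[Theorem 5.6]{BBL} we have
$\rho(d,q)=\Omega(q^{d(d-1)})$. The factor does grow with $d$: for $q=1$ the box has
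$2^{\Theta(d^2\log d)}$ points, whereas the zonotope bound in \cite{MO} is only
exponential in $d^2$. Is there a set of $C^{d^2}q^{d(d-1)}$ vectors, with $C$ an absolute
constant, which meets every generic class and is as easy to write down as a box?

\end{document}
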